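\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\title[Heat Kernel and Resurgence: Short Proofs]{Heat Kernel and Resurgence: Short Proofs of the Gevrey Bound and the Exact Count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

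\begin{abstract}
Li, Li and Tang proved that the short--time heat kernel expansion on a real analytic manifold is $1$--Gevrey. They also proved that, for nearby endpoints in the hyperbolic plane, exactly two Morse flow lines, of equal sign, join the first complex geodesic to the real one. We give short proofs of both theorems. The Gevrey bound follows from one inequality for monomials. For the count, monotonicity of the action replaces the blow--up analysis, and one contraction in a weighted norm replaces centre manifolds and matching.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The short--time expansion of a heat kernel is usually divergent. Building on an idea of Kontsevich and on the finite--dimensional picture of \cite{LLT1}, Li, Li and Tang \cite{LLT} conjecture that its Borel singularities are given by holomorphic geodesics, and that its Stokes coefficients count gradient lines between these geodesics. Two theorems of \cite{LLT} support this proposal. We prove both, without using any result of that paper.

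\subsection{Heat kernel and Borel transform}
Let $\Delta\ge0$ be the Laplace--Beltrami operator of an $n$--dimensional Riemannian manifold. Near the diagonal its heat kernel has the classical, locally uniform expansion
\begin{equation}\label{eq:expansion}
K(\tau;x,y)\sim(4\pi\tau)^{-n/2}e^{-d(x,y)^2/4\tau}\sum_{j\ge0}u_j(x,y)\tau^j .
\end{equation}

\begin{thm}[{\cite[Theorem 1.1]{LLT}}]\label{thm:gevrey}
Suppose the metric is real analytic, and let $V$ be a sufficiently small compact convex neighborhood. Then $|u_j|\le CA^jj!$ on $V\times V$, so the Borel transform $\sum u_j\xi^j/j!$ converges near $\xi=0$. Moreover, for $0<\tau\le\tau_0$ and all $N$, the remainder after $N$ terms in \eqref{eq:expansion} is at most
\[
CA^NN!\,\tau^{N-n/2}e^{-d(x,y)^2/4\tau}.
\]
\end{thm}

\subsection{Connecting trajectories and the Stokes coefficient}
Put $\eta=\diag(-1,1,1)$ and $\HH^2_\C=\{z\in\C^3:z^T\eta z=-1\}$. For $d,\tau>0$ the holomorphic geodesics
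\[
\gamma_{j,d}(t)=(\cosh c_jt,\sinh c_jt,0),\qquad c_j=(d+2\pi ij)/\tau,\qquad 0\le t\le\tau,
\]
all have the same real endpoints, at distance $d$. At the Stokes phase $\theta=\pi-\arctan(d/\pi)$, the Morse flow of the holomorphic energy is
\begin{equation}\label{eq:original}
z_s=e^{i\theta}\Bigl(\eta\bar z_{tt}-\frac{z^T\bar z_{tt}}{|z|^2}\,\eta\bar z\Bigr).
\end{equation}
A \emph{connector} is a classical solution $\R\times[0,\tau]\to\HH^2_\C$ with these fixed endpoints and with $z_s\in L^2$, which tends in $H^1_t$ to $\gamma_{1,d}$ as $s\to-\infty$ and to $\gamma_{0,d}$ as $s\to+\infty$. Let $\mathcal M_d$ be the set of connectors modulo translation in $s$. The corresponding Stokes coefficient is $2$, and the following theorem confirms the predicted count.

\begin{thm}[{\cite[\S\S4.6--4.8]{LLT}}]\label{thm:count}
There is $d_0>0$ such that the following hold for $0<d<d_0$.
\begin{enumerate}
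\item $\mathcal M_d=\{[v_{d,+}],[v_{d,-}]\}$. The two classes are distinct and are exchanged by the reflection $\cR(z_0,z_1,z_2)=(z_0,z_1,-z_2)$.
\item Every connector satisfies $\sup_s\|z_t(s)\|_{L^2_t}\le4\sqrt{\pi/\tau}$.
\item For every compact interval $I$, the maps $d\mapsto v_{d,\pm}$ extend to $C^1$ maps from $[0,d_0)$ to $H^1(I;L^2_t)\cap L^2(I;H^2_t)$.
\item Both connectors are nondegenerate and they have the same sign. With $v_{d,+}$ declared positive, the signed count is $2$.
\end{enumerate}
\end{thm}

In \cite{LLT}, part (3) is stated in matching coordinates, which are determined by the restriction to a compact strip.

\subsection{Method and earlier work}
The coefficient bound of Theorem \ref{thm:gevrey} is implicit in Hadamard's majorant proof that his elementary solution converges \cite{Had}. On the diagonal it appears in \cite{BGK}. The proof in \cite{LLT} iterates Cauchy estimates on nested complex tubes. We use a norm on Taylor coefficients in which each step of the recursion costs only a constant. Factorial weights of this kind are familiar from the Goursat problem \cite{Wag}.

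Theorem \ref{thm:count} is the harder result, and the proof in \cite{LLT} is the only earlier one we know of. At $d=0$ the upper geodesic lies in a noncompact Morse--Bott family, which causes two difficulties.

The first is to keep connectors from escaping along this family. In \cite{LLT} this is done by blow--up, a resonant reduction, an amplitude equation and a study of its slow dynamics. We follow a connector backward from $s=+\infty$. It remains almost real until it meets the Bott family. At that point the action it has spent is $o(d)$, whereas moving a fixed distance along the family would cost an amount of order $d$.

The second difficulty is the small eigenvalue at the upper end. We handle it with the weight $d+\min(1,e^s)$, and we treat the phase as an unknown. Existence, uniqueness, smoothness and dependence on $d$ then come from one contraction.

We keep several ideas from \cite{LLT}: the real sphere at $d=0$, the backward parabolic nature of the imaginary part, the expansion of the action about a Bott loop, the rotation that fixes the endpoints, and the use of the reflection to compare signs. The underlying picture is that of cascades \cite{Fra,BO,BH}, and parameter--dependent norms are standard in such limits \cite{BO,SW}. We also use the {\L}ojasiewicz--Simon length estimate \cite{Sim} in an elementary form, and Angenent's parameter trick \cite{Ang}. Beyond textbook parabolic and Fredholm theory, the only quoted result is the theorem of Robbin and Salamon stated in Section \ref{sec:two}.

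\part{Theory}

\section{Gevrey estimates for heat kernel asymptotics}

\subsection{The coefficients}
Choose an analytic orthonormal frame near a given point, and write $x=\exp_y(Rv)$ with a small constant $R>0$. Put
\[
W=(4\pi\tau)^{-n/2}e^{-d(x,y)^2/4\tau}u_0,\qquad Pf=-u_0^{-1}\Delta_x(u_0f),
\]
where $u_0$ is the inverse square root of the Jacobian of $\exp_y$. The usual computation in normal coordinates gives
\begin{equation}\label{eq:conj}
(\partial_\tau+\Delta_x)(Wf)=W\,(\partial_\tau+\tau^{-1}v\cdot\partial_v-P)f .
\end{equation}
Hence $u_j=u_0U_j$, where
\[
U_0=1,\qquad (v\cdot\partial_v+j)U_j=PU_{j-1}.
\]
These equations have at most one smooth solution on a ball about $v=0$, so it suffices to estimate their power series solution. By analyticity, for small $R$ and uniformly in $y$,
\[
P=\sum_{\beta}\sum_{|\gamma|\le2}c_{\beta\gamma}(y)\,v^\beta\partial_v^\gamma,\qquad \sum|c_{\beta\gamma}(y)|\le M .
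\]
For $f=\sum f_\alpha v^\alpha$ define
\[
\|f\|_j=\sum_\alpha\frac{|\alpha|!}{(|\alpha|+j)!}\,|f_\alpha| .
\]
The weights do not increase with $|\alpha|$. So for $j\ge1$, $k=|\gamma|\le2$ and $m=|\alpha|\ge k$,
\[
\bigl\|(v\cdot\partial_v+j)^{-1}v^\beta\partial^\gamma v^\alpha\bigr\|_j
\le\frac{m!}{(m-k+j)\,(m-k+j)!}
\le\frac{2\,m!}{(m+j-1)!}=2\|v^\alpha\|_{j-1}.
\]
Therefore $\|U_j\|_j\le(2M)^j$. Since $(m+j)!/m!\le2^{m+j}j!$, we obtain
\begin{equation}\label{eq:Uj}
|U_j(v)|\le(4M)^jj!\qquad\text{for }v\in\C^n,\ \max_i|v_i|\le\tfrac12 .
\end{equation}
This proves the first assertion of Theorem \ref{thm:gevrey}.

\subsection{The remainder}
Let $r=R/4$, let $V$ have diameter at most $r/2$, and put $K_N=W\sum_{j<N}U_j\tau^j$. The finitely many $N\le n/2$ are covered by \eqref{eq:expansion}, so assume $N>n/2$. Work on the ball $d(x,y)\le r$, for $\tau\le\tau_0$ with $\tau_0$ small. By \eqref{eq:conj}, \eqref{eq:Uj} and Cauchy's inequalities, there is $B\ge8M$ such that
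\[
|(\partial_\tau+\Delta)(K-K_N)|\le B^NN!\,W\tau^{N-1},\qquad
(\partial_\tau+\Delta)(W\tau^N)\ge\tfrac12W\tau^{N-1}.
\]
By \eqref{eq:expansion}, $K\le CW$, and $K-K_N\to0$ uniformly as $\tau\to0$. Since $j!$ is log--convex, $|K_N|\le2W(1+B^NN!\tau^N)$, which controls the boundary values. The function $\tau^{-n/2}e^{-r^2/4\tau}$ is increasing for $\tau\le\tau_0$. The maximum principle therefore gives
\[
|K-K_N|\le2B^NN!\,W\tau^N+C\tau^{-n/2}e^{-r^2/4\tau}.
\]
For $d(x,y)\le r/2$, the last term is at most
\[
CWe^{-3r^2/16\tau}\le CWN!\,(16\tau/3r^2)^N.
\]
This completes the proof of Theorem \ref{thm:gevrey}.\qed

\part{A case study of $\HH^2_\R$}

\section{Picard--Lefschetz analysis}

The notation of this part is independent of Part 1. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the real inner product of $L^2_t$, and we put $\cE(I)=H^1(I;L^2_t)\cap L^2(I;H^2_t)$. A dot denotes the complex bilinear product. Unless indicated, constants do not depend on the small parameter $d$.

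\subsection{The flow on the complex sphere}
After rescaling $s$ and $t$ we may take $\tau=\pi$. Put
\[
\delta=d/\pi,\qquad\alpha=\arctan\delta,\qquad Z=(z_0,-iz_1,-iz_2).
\]
This unitary change turns the quadric into $Z\cdot Z=1$, and the endpoints into $a=(1,0,0)$ and $b=(\cosh d,-i\sinh d,0)$. The geodesics become
\[
\gamma_j=(\cos\omega_jt,\sin\omega_jt,0),\qquad\omega_j=2j-i\delta .
\]
Equation \eqref{eq:original} becomes
\begin{equation}\label{eq:flow}
G:=e^{-i\alpha}\bar Z_s=Z_{tt}+\lambda Z,\qquad\lambda=-\bar Z\cdot Z_{tt}/|Z|^2 .
\end{equation}
Write $Z=q+ip$ with $q,p$ real. Since $\bar Z\cdot G=0$ and $Z\cdot Z_{tt}=-Z_t\cdot Z_t$,
\begin{equation}\label{eq:lambda}
\lambda=Z_t\cdot Z_t+Z\cdot G=Z_t\cdot Z_t+2ip\cdot G .
\end{equation}
Let $E=\frac12\int_0^\pi Z_t\cdot Z_t\,\dd t$ be the action and let $\nu=\|Z_s\|$. Then $E_s=-e^{-i\alpha}\nu^2$. So along a connector
\begin{equation}\label{eq:action}
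E(Z(s))=E(\gamma_1)-e^{-i\alpha}\Phi(s),\qquad\Phi(s):=\int_{-\infty}^s\nu^2 ,
\end{equation}
and
\begin{equation}\label{eq:total}
e^{-i\alpha}\Phi(+\infty)=E(\gamma_1)-E(\gamma_0)=2\pi(1-i\delta).
\end{equation}
At $d=0$, the geodesic $\gamma_1$ is the loop $X=(\cos2t,\sin2t,0)$. It belongs to the Bott family
\[
X_n=a\cos2t+n\sin2t,\qquad n=(0,n_1,n_2)\in\C^3,\quad n\cdot n=1 .
\]

\begin{lem}\label{lem:slice}
Let $d\ge0$ be small. Consider a time at which a solution of \eqref{eq:flow} satisfies $\|Z_t\|\le4$, and at which \eqref{eq:action} holds with $0\le\Phi\le2\pi\sqrt{1+\delta^2}$.
\begin{enumerate}
\item[(a)] $\|Z\|_{H^2}\le C(1+\nu)$ and $\bigl|\partial_s\|Z_t\|^2\bigr|\le C(\nu+\nu^2)$.
\item[(b)] If $\Phi\ge\eps>0$, then $\|Z-a\|_{H^2}\le C_\eps(d+\nu)$.
\item[(c)] If $\Phi\le\pi$, there is $n$ with $|n|\le C$ such that $\|Z-X_n\|_{H^2}\le C(d+\nu)$ and
\begin{equation}\label{eq:key}
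\Phi=2id\,(n_1-1)+O(d^2+\nu^2).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
The function $Z_t\cdot Z_t$ has $t$--derivative $2Z_t\cdot G$. Its mean is
\[
\kappa=2E/\pi=4-2\Phi/\pi+O(d).
\]
So it equals $\kappa+O(\nu)$ uniformly in $t$, and \eqref{eq:lambda} gives $\|Z_{tt}+\kappa Z\|\le C\nu$. Since $\partial_s\|Z_t\|^2=-2\langle Z_{tt},Z_s\rangle$, this proves (a).

Parts (b) and (c) follow from (a) when $d+\nu$ is bounded below, so suppose that $d+\nu$ is small. Write $\kappa=\omega^2$ with $\re\omega\ge0$, and put $m=Z_t(0)$. Then $m\cdot a=0$, $m\cdot m=\kappa+O(\nu)$, and
\[
Z=a\cos\omega t+m\,\omega^{-1}\sin\omega t+O(\nu)\quad\text{in }H^2 .
\]
Evaluating at $t=\pi$ gives
\[
\cos\pi\omega=1+O(d+\nu),\qquad m\,\omega^{-1}\sin\pi\omega=O(d+\nu).
\]
As $\kappa$ is within $O(d)$ of $[0,4]$, the number $\omega$ is close to $0$ in case (b) and close to $2$ in case (c).

In case (b) we get $m=O(d+\nu)$, hence $\kappa=O(d+\nu)$, as required. In case (c), $|m|\ge1$, so $\omega=2+O(d+\nu)$, and we take $n=m/\sqrt{m\cdot m}$. The difference $\xi=Z-X_n$ satisfies $2X_n\cdot\xi=-\xi\cdot\xi$. Integration by parts therefore gives
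\[
E(Z)=2\pi-2in_1\sinh d+\tfrac12\int_0^\pi(\xi_t\cdot\xi_t-4\,\xi\cdot\xi)\,\dd t .
\]
Since $E(\gamma_1)=2\pi-2id+O(d^2)$, formula \eqref{eq:key} follows from \eqref{eq:action}.
\end{proof}

\subsection{The case $d=0$}
For $d=0$, real solutions of \eqref{eq:flow} are solutions of the heat flow on $S^2$,
\begin{equation}\label{eq:heat}
q_s=q_{tt}+|q_t|^2q,\qquad q(s,0)=q(s,\pi)=a .
\end{equation}
Put $N=(0,0,1)$. In the frame $(X_t/2,N)$, the Jacobi operator at $X$ is
\[
J_-=\diag(-\partial_t^2,-\partial_t^2-4).
\]
Its only negative eigenvalue is $-3$, which is simple, with eigenfunction $(0,\sin t)$. Its kernel is spanned by $\phi=(0,\sin2t)$. Let $k(u)$ be the coefficient of $(0,\sin t)$ in $u(0)$. Expansion in sine modes shows that, for $0<c<3$ and real Dirichlet fields $u$,
\begin{equation}\label{eq:half}
u\mapsto(u_s+J_-u,\ k(u))
\end{equation}
is an isomorphism from $e^{cs}\cE(\R_-)$ onto $e^{cs}L^2\times\R$.

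\begin{prop}\label{prop:d0}
Up to translation, \eqref{eq:heat} has exactly two nonconstant solutions with bounded derivatives that converge exponentially to $X$ as $s\to-\infty$. They have the form $v$ and $\cR v$, with $v_2\not\equiv0$. With all derivatives, $v-X=O(e^s)$ as $s\to-\infty$, and $v-a=O(e^{-c_0s})$ as $s\to+\infty$, for some $c_0>0$.
\end{prop}

\begin{proof}
In a chart about $X$, the equation is $u_s+J_-u=O(|u|^2+|u_t|^2)$. By \eqref{eq:half} and the inverse function theorem, the small solutions in $e^{cs}\cE(\R_-)$ are parametrized by $k$. By uniqueness, those obtained for $c=2$ also serve for every smaller $c$.

Along the translates $u(\cdot-\sigma)$, $\sigma\to\infty$, of a nonzero solution, $k$ tends continuously to $0$ without vanishing. So there are two translation classes, distinguished by the sign of $k$ and exchanged by $\cR$.

The function $|q_t|^2$ satisfies $(\partial_s-\partial_t^2)|q_t|^2=-2|q_s|^2$ with Neumann conditions. As in \cite{ES}, it stays bounded, so the solutions exist for all $s$ and have bounded derivatives. Since $E<2\pi$, Lemma \ref{lem:slice}(b) gives $E\le C\nu^2=-CE_s$ for $s\ge0$. Thus $E$ decays exponentially. The estimates for derivatives follow by interpolation.
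\end{proof}

Let $(e_1,e_2)$ be the orthonormal frame of $v^*TS^2$ that is parallel in $s$ and tends to $(X_t/2,N)$ as $s\to-\infty$. In this frame let $T$ represent $v_s$, and let $J(s)$ represent the Jacobi operator $\xi\mapsto-(\xi_{tt}+|v_t|^2\xi)^\top$. The operator $J(s)$ is self--adjoint and uniformly bounded below. It tends to $J_-$ at $-\infty$ and to an operator $J_+\ge1$ at $+\infty$. Also $T_s+JT=0$.

\begin{lem}\label{lem:kernel}
Let $\xi,\xi'$ be real Dirichlet fields, locally in $\cE$.
\begin{enumerate}
\item[(a)] If $\xi_s+J\xi=0$ and $\xi\in e^{cs}\cE(\R_-)$ for some $c>0$, then $\xi\in\R T$.
\item[(b)] Suppose $\xi'_s-J\xi'+\alpha T=0$ with $\alpha\in\R$, and $\|\xi'\|$ is bounded on $\R$ and square integrable on $\R_+$. Then $\alpha=0$ and $\xi'=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) On a far negative half--line, $J$ is a small perturbation of $J_-$. By \eqref{eq:half}, the solutions there form a line. Forward uniqueness finishes the proof.

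(b) We have $\partial_s\langle\xi',T\rangle=-\alpha\|T\|^2$, and $\langle\xi',T\rangle$ vanishes at both ends. So $\alpha=0$, and $\partial_s\|\xi'\|^2=2\langle J\xi',\xi'\rangle$. The right side is nonnegative for large $s$, so $\xi'=0$ there. It is at least $-C\|\xi'\|^2$ for all $s$, so $\xi'=0$ everywhere.
\end{proof}

\subsection{At least two connectors for $0<d\ll1$}\label{sec:two}
In this subsection $\alpha$ is a real unknown. By \eqref{eq:total}, any solution from $\gamma_1$ to $\gamma_0$ with small $\alpha$ automatically has $\alpha=\arctan\delta$.

\subsubsection{The chart}
Let $\mathcal T_d(t)$ be the rotation of the $(Z_0,Z_1)$--plane through the angle $-i\delta t$. It carries $X$ to $\gamma_1$ and $a$ to $\gamma_0$. For a small Dirichlet field $u$ with values in $\C^2$, put
\[
Z=\mathcal T_d\bigl(\sqrt{1-u\cdot u}\;v+u_1e_1+u_2e_2\bigr).
\]
Then \eqref{eq:flow} takes the form
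\begin{equation}\label{eq:chart}
e^{i\alpha}\bigl(u_s+\sqrt{1-u\cdot u}\;T\bigr)+\cV_d(s,u)=0,
\end{equation}
where $\cV_d$ consists of the $e_1$ and $e_2$ components of $-\mathcal T_d^{-1}\overline{(Z_{tt}+\lambda Z)}$.

Over $\R$, the expression $\cV_d$ is a term linear in $u_{tt}$ plus a quadratic polynomial in $u_t$, with coefficients smooth in $(d,s,t,u)$. Let $\varpi(s)=e^s$ for $s\le0$ and $\varpi(s)=e^{-c_0s}$ for $s\ge0$. With all derivatives, $T=O(\varpi)$, and the coefficients differ from their limits at $s=\pm\infty$ by $O(\varpi)$.

In the chart at $s=-\infty$, the Bott loop with $n_2=w$ is
\[
\beta(w)=\bigl((\sqrt{1-w^2}-1)\sin2t\cos2t,\ w\sin2t\bigr)=w\phi+O(w^2).
\]
We need three properties of $\cV_d$:
\begin{gather}
\cV_0(s,0)=-T,\qquad D\cV_0(s,0)u=J\bar u,\qquad\cV_d(\pm\infty,0)=0,\label{eq:V1}\\
\cV_0(-\infty,\beta(w))=0,\label{eq:V2}\\
D\cV_d(-\infty,0)(w\phi)=\overline{(4-\omega_1^2)w}\,\phi=(\delta^2-i\mu)\bar w\phi,\qquad\mu:=4\delta .\label{eq:V3}
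\end{gather}
The identities \eqref{eq:V1} and \eqref{eq:V2} hold because $v$ solves \eqref{eq:heat} and because $\gamma_j$ and $X_n$ are geodesics. For \eqref{eq:V3}, note that at $\gamma_1$ we have $\lambda=\omega_1^2$, and $\lambda$ does not vary to first order in the direction $N$.

We straighten the Bott family by writing
\[
u=\beta(w)+h,\qquad\zeta=w\phi+h,\qquad h\perp\C\phi .
\]
Since $\beta(w)-w\phi\perp\C\phi$, the correspondence $u\leftrightarrow\zeta$ is a change of variables near $0$. Our unknown is $x=(\zeta,\alpha)$. To fix the translation, put $\Lambda\zeta=\int_\R\langle\zeta,T\rangle\,\dd s$. Let $\cF_d(x)$ be the pair formed by the left side of \eqref{eq:chart} and $\Lambda\zeta$. We compare it with the linear operator
\[
L_dx=\bigl(\zeta_s+J\bar\zeta-i\mu\bar w\phi+i\alpha T,\ \Lambda\zeta\bigr).
\]
With the weight $\rho(s)=d+\min(1,e^s)$, define
\begin{align*}
\|x\|_{\cX}^2&=\alpha^2+\int_\R\Bigl(\rho^{-1}\bigl(\|\zeta_s\|^2+\|h\|_{H^2}^2\bigr)+\rho|w|^2\Bigr)\dd s,\\
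\|(f,\ell)\|_{\cY}^2&=\ell^2+\int_\R\rho^{-1}\|f\|^2\,\dd s .
\end{align*}
For each fixed $d>0$ these norms are equivalent to those of $\cE(\R)\times\R$ and $L^2\times\R$. The inequality $\sup|w|^2\le2\int|w||w_s|$ and the trace theorem give, uniformly in $d$,
\begin{equation}\label{eq:sup}
\sup_s\|\zeta(s)\|_{H^1}\le C\|x\|_{\cX}.
\end{equation}

\begin{lem}\label{lem:nonlinear}
Put $R_d=\cF_d-L_d$ and $\epsilon=d+|\alpha|+\sup_{s,t}|\zeta|$. If $\epsilon$ is small, then
\[
\|R_d(x)\|_{\cY}\le Cd+C\epsilon\|x\|_{\cX}.
\]
If $d+\|x\|_{\cX}$ is small, then $\|DR_d(x)\|\le C(d+\|x\|_{\cX})$.
\end{lem}

\begin{proof}
At each time put
\[
Q(x)=\|\zeta_s\|+\|h\|_{H^2}+\rho|w|+\varpi|\alpha|.
\]
Then $\int\rho^{-1}Q(x)^2\le C\|x\|^2_{\cX}$ and $\int\rho^{-1}\varpi^2\le C$. We use the inequality $\|f_t\|_{L^4}^2\le C\|f\|_\infty\|f\|_{H^2}$. For $s\le0$, Taylor's formula and \eqref{eq:V1}--\eqref{eq:V3} give, in $L^2_t$,
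\begin{align*}
e^{i\alpha}(u_s+\sqrt{1-u\cdot u}\,T)&=\zeta_s+T+i\alpha T+O(\epsilon Q),\\
\cV_0(-\infty,u)&=J_-\bar\zeta+O(\epsilon\|h\|_{H^2}),\\
(\cV_d-\cV_0)(-\infty,u)&=-i\mu\bar w\phi+O(d\|h\|_{H^2}+\epsilon d|w|),\\
\cV_d(s,u)-\cV_d(-\infty,u)&=-T+(J-J_-)\bar\zeta+O(de^s+\epsilon e^s\|\zeta\|_{H^2}).
\end{align*}
In the second line we expand about $\beta(w)$, so by \eqref{eq:V2} no error depends on $w$ alone. Adding the four lines gives $\|R_d(x)\|\le C(d\varpi+\epsilon Q)$. For $s\ge0$ we have $\rho\ge1$, and the same bound follows directly from Taylor's formula and \eqref{eq:V1}. This proves the first estimate.

Now differentiate the same expansions in a direction $x'$, using \eqref{eq:sup} and $\|f_tg_t\|\le C\|f\|_{H^1}\|g\|_{H^2}$. At each time this gives
\[
\|DR_d(x)x'\|\le C(d+\|x\|_{\cX})Q(x')+C\|x'\|_{\cX}Q(x),
\]
which proves the second estimate.
\end{proof}

\subsubsection{The linear estimate}
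We use the following theorem of Robbin and Salamon \cite[\S3]{RS}. Let $W\subset H$ be a compact dense inclusion of Hilbert spaces. Let $A(s)$ be a $C^1$ path in $\mathcal L(W,H)$, with bounded derivative, of self--adjoint operators with domain $W$. Assume that $A(s)$ converges in norm to invertible operators as $s\to\pm\infty$. Then
\[
\partial_s+A:\ H^1(\R;H)\cap L^2(\R;W)\longrightarrow L^2(\R;H)
\]
is Fredholm, and its cokernel is the kernel of $\partial_s-A$.

If $A$ is also antilinear, multiplication by $i$ exchanges the kernels of $\partial_s+A$ and $\partial_s-A$. \emph{In that case the index is zero.}

Write $w=e^{i\pi/4}w^++e^{-i\pi/4}w^-$ with $w^\pm$ real. Then
\[
w_s-i\mu\bar w=e^{i\pi/4}(w^+_s-\mu w^+)+e^{-i\pi/4}(w^-_s+\mu w^-).
\]

\begin{lem}\label{lem:linear}
\begin{enumerate}
\item[(a)] If $d>0$, $L_dx=(f,\ell)$ and $s\le0$, then
\[
|w^-(s)|\le Ce^s\|x\|_{\cX}+C\int_{-\infty}^se^{-\mu(s-r)}|f^-(r)|\,\dd r .
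\]
Here $f^-$ is the coefficient of $e^{-i\pi/4}\phi$ in $f$. The integral is at most $C\|f\|_{\cY}$.
\item[(b)] If $x$ has finite norm for $d=0$, $L_0x=0$ and $w^-(-\infty)=0$, then $x=0$.
\item[(c)] For small $d>0$, $L_d:\cX\to\cY$ is invertible, and its inverse is uniformly bounded.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Projecting the equation onto $\phi$ gives $w^-_s+\mu w^-=f^-+O(e^s\|x\|_{\cX})$. Integrate from $-\infty$. The last claim follows from Cauchy--Schwarz, since $\int_{-\infty}^se^{-2\mu(s-r)}\rho\,\dd r\le C$.

(b) Finiteness of the norm gives $w=w(-\infty)+O(e^{s/2})$. Write $\zeta=\xi+i\xi'$ with $\xi,\xi'$ real. Lemma \ref{lem:kernel}(b) gives $\alpha=0$ and $\xi'=0$. So $w(-\infty)$ is real. It also lies in $e^{i\pi/4}\R$, so it is zero. By Lemma \ref{lem:kernel}(a), $\xi\in\R T$, and $\Lambda\xi=0$ forces $\xi=0$.

(c) We first show that, for a large fixed $S$ and small $d$,
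\begin{equation}\label{eq:apriori}
\|x\|_{\cX}\le C\bigl(\|L_dx\|_{\cY}+|\alpha|+\|\zeta\|_{L^2([-S,S]\times[0,\pi])}\bigr).
\end{equation}
For a constant self--adjoint operator $A$,
\begin{equation}\label{eq:identity}
\int\|\zeta_s+A\zeta\|^2=\int\|\zeta_s\|^2+\int\|A\zeta\|^2 .
\end{equation}
Taking $A\zeta=-\bar\zeta_{tt}$ gives the estimate on compact strips. Taking $A\zeta=J_+\bar\zeta$ gives it at the positive end.

At the negative end, first replace $J$ by $J_-$, so that $h$ and $w^\pm$ decouple. On $(\C\phi)^\perp$ we have $|J_-|\ge1$, while $|\rho_s/2\rho|\le\frac12$. So \eqref{eq:identity}, applied to $\rho^{-1/2}h$, controls $h$. Next suppose that $y$ is supported in $\R_-$ and $y_s\pm\mu y=f$. Multiply by $y$ and integrate over $(-\infty,s)$ or $(s,0)$, according to the sign. This gives
\[
\int\rho y^2\le C\Bigl(\sup y^2+\mu\int y^2\Bigr)\le C\Bigl(\int\rho y^2\Bigr)^{1/2}\Bigl(\int\rho^{-1}f^2\Bigr)^{1/2}.
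\]
Since $\mu\le C\rho$, the equation then controls $\int\rho^{-1}y_s^2$ as well.

Far out at either end, the term $(J-J_\pm)\bar\zeta$ is small as an operator $\cX\to\cY$, by \eqref{eq:sup}. Away from the negative end, the term containing $\mu$ is $O(d)$. A partition of unity in $s$ now gives \eqref{eq:apriori}.

Suppose $d_j\to0$, $\|x_j\|_{\cX}=1$ and $\|L_{d_j}x_j\|_{\cY}\to0$. A subsequence converges weakly on compact strips to a solution of $L_0x=0$ with finite norm. The limit is nonzero by \eqref{eq:apriori} and Rellich's theorem. By (a), it satisfies $|w^-(s)|\le Ce^s$. This contradicts (b), so $\|x\|_{\cX}\le C\|L_dx\|_{\cY}$ for small $d$.

Finally, $A(s)\zeta=J\bar\zeta-i\mu\bar w\phi$ is self--adjoint and antilinear, and its limits are invertible. So $\partial_s+A$ has index zero. The operator $L_d$ has one more unknown and one more equation, so it also has index zero. Being injective, it is invertible.
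\end{proof}

\subsubsection{The two connectors}

\begin{thm}\label{thm:two}
There is $r_0>0$ such that, for small $d>0$, the map $\cF_d$ has exactly one zero $x_d$ with $\|x_d\|_{\cX}\le r_0$. Moreover $\|x_d\|_{\cX}\le Cd$, and $D\cF_d(x_d)$ has a uniformly bounded inverse. This zero defines a smooth connector $v_{d,+}$, and $v_{d,-}=\cR v_{d,+}$ lies in a different class. Part (3) of Theorem \ref{thm:count} holds.
\end{thm}

\begin{proof}
By Lemmas \ref{lem:nonlinear} and \ref{lem:linear}(c), $-L_d^{-1}R_d$ is a contraction of a ball of fixed radius $r_0$. This gives the assertions about $x_d$. Since $\zeta\in\cE(\R)$, the corresponding $Z$ has finite energy and the required limits.

\emph{Smoothness.} The translate $\zeta(\cdot+\sigma)$ solves the same problem with $v$, $e_1$, $e_2$ and $T$ translated by $\sigma$. That problem depends smoothly on $\sigma$. By the implicit function theorem, $\sigma\mapsto\zeta(\cdot+\sigma)$ is smooth with values in $\cE(\R)$. So all $s$--derivatives of $\zeta$ lie in $\cE(\R)$. The equation $Z_{tt}=G-(Z_t\cdot Z_t+Z\cdot G)Z$ then gives the $t$--derivatives.

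\emph{Distinctness.} If $\cR Z=Z(\cdot+\sigma)$, then $\Phi(\cdot+\sigma)=\Phi$. Hence $\sigma=0$ and $Z_2\equiv0$. This is impossible, because $Z$ is uniformly close to $v$.

\emph{Dependence on $d$.} For $d>0$, the zero $x_d$ is smooth in $d$ by the implicit function theorem, and $x_d\to0$ as $d\to0$. It remains to show that $\dot x=\partial_dx_d$ has a limit on compact strips.

Put $f_0=\partial_d\cV_d(s,0)|_{d=0}=O(\varpi)$. By Lemma \ref{lem:nonlinear}, $L_dx_d=-df_0+O(d^2)$ in $\cY$. So Lemma \ref{lem:linear}(a) gives
\[
|w^-|\le C(de^s+d^2)\qquad\text{for }s\le0 .
\]
By \eqref{eq:V3} and $|w|\le Cd$,
\[
\partial_d\cV_d(s,u)=f_0-\tfrac{4i}\pi\bar w\phi+O(d\varpi+\|h\|_{H^2}+\rho|w|).
\]
The error is $O(d)$ in $\cY$, and $\|w\phi\|_{\cY}\le Cd^{-1}\|x_d\|_{\cX}\le C$. Differentiating $\cF_d(x_d)=0$ therefore gives
\[
\|\dot x\|_{\cX}\le C,\qquad L_d\dot x=-f_0+\tfrac{4i}\pi\bar w\phi+O(d)\quad\text{in }\cY .
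\]
Lemma \ref{lem:linear}(a) and the bound on $w^-$ now yield $|\dot w^-|\le C(e^s+d)$ for $s\le0$. So every weak limit of $\dot x$ as $d\to0$ solves $L_0\dot x=-f_0$ with $\dot w^-(-\infty)=0$. By Lemma \ref{lem:linear}(b) there is only one such limit. The convergence is strong on compact strips, by Rellich's theorem and \eqref{eq:identity}.
\end{proof}

\subsection{Exactly two connectors for $0<d\ll1$}
The next proposition is the main step. It contains part (2) of Theorem \ref{thm:count}.

\begin{prop}\label{prop:bound}
Let $\eps>0$ be small, and let $d>0$ be small depending on $\eps$. Every connector satisfies $\|Z_t\|\le4$ at all times. Moreover
\[
\|p_t\|\le C_\eps d\quad\text{where }\Phi\ge\eps,\qquad\quad
\|Z-X\|\le C\eps^{1/4}\quad\text{where }\Phi\le\eps,
\]
with $C$ independent of $\eps$.
\end{prop}

\begin{proof}
Translate so that $\Phi(0)=\eps$. Let $I$ be the largest interval, unbounded on the right, on which $\|Z_t\|\le4$. If $I$ had a left endpoint, then $\|Z_t\|=4$ there. We exclude this in three steps, moving backward in time.

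\smallskip\noindent\textbf{Step 1. The connector is almost real where $\Phi\ge\eps$.}
Work at the times in $I$ with $\Phi\ge\eps$, and put $y=\|p_t\|^2$. Since $p=0$ at $t=0$, we have $\|p\|_\infty\le C\sqrt y$. Lemma \ref{lem:slice}(b) gives $\|Z_t\|_\infty\le C_\eps(d+\nu)$. So by \eqref{eq:lambda},
\[
\|\lambda\|\le C_\eps(d+\nu),\qquad\|\im\lambda\|\le C_\eps(d+\nu)\sqrt y .
\]
The imaginary part of \eqref{eq:flow} is $p_s+p_{tt}=-\im(\lambda Z)+O(d|Z_s|)$. Hence
\begin{equation}\label{eq:gronwall}
-y_s=2\langle p_s,p_{tt}\rangle\le\|p_s+p_{tt}\|^2\le C_\eps(d+\nu)^2(y+d^2).
\end{equation}
Lemma \ref{lem:slice}(b) also gives $\sqrt y\le C_\eps(d+\nu)$. Take $K=K(\eps)$ large. Whenever $y\ge Kd^2$ we then have $d\le\nu$, and so $-y_s\le C_\eps\nu^2y$. Near $s=+\infty$ we have $y<Kd^2$, and $\int\nu^2$ is bounded by \eqref{eq:total}. Therefore $y\le C_\eps d^2$, and
\[
\|Z_t\|^2=2\re E+2y\le4\pi+C_\eps d^2\le13 .
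\]
In particular, $0$ is an interior point of $I$.

\smallskip\noindent\textbf{Step 2. The connector reaches a time at which $\Phi\le C\sqrt\eps\,d$.}
On $I\cap\R_-$, formula \eqref{eq:key} gives $\Phi\le C_1(d+\Phi_s)$. Hence
\begin{equation}\label{eq:decay}
\Phi(s)\le C_1d+\Phi(0)e^{s/C_1}.
\end{equation}
Put $\ell=d^{-1/4}$. For $s\in I\cap[-\ell,0]$, Cauchy--Schwarz on unit intervals gives
\begin{equation}\label{eq:length}
\int_s^0\nu\le\sum_{0\le k\le|s|}\Phi(-k)^{1/2}\le C\sqrt\eps+C\ell\sqrt d\le C\sqrt\eps .
\end{equation}
By Lemma \ref{lem:slice}(a), $\|Z_t(s)\|^2\le13+C\sqrt\eps<16$. So $[-\ell,0]\subset I$. By Step 1 and \eqref{eq:length}, $\|p\|\le C\sqrt\eps$ on this interval.

Since $\Phi(-\ell/2)\le Cd$, there is $s_1\in[-\ell+1,-\ell/2]$ with $\nu(s_1)^2\le Cd^{5/4}$. At this time the vector $n$ of Lemma \ref{lem:slice}(c) satisfies $|\im n|\le C\sqrt\eps$. The real part of \eqref{eq:key} gives
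\[
\Phi(s_1)=-2d\im n_1+O(d^{5/4})\le C\sqrt\eps\,d .
\]

\smallskip\noindent\textbf{Step 3. Before that time the connector stays near $X$.}
Let $s\in I$ with $s\le s_1-1$. Since $\Phi$ is monotone, there is $s'\in[s,s+1]$ at which both $\nu^2$ and $\Phi$ are at most $C\sqrt\eps\,d$. At $s'$, formula \eqref{eq:key} gives $|n_1-1|\le C\sqrt\eps$. Since $n_2^2=1-n_1^2$, it follows that
\[
\|Z(s')-X\|_{H^2}\le C\eps^{1/4}.
\]
Also $\int_s^{s'}(\nu+\nu^2)\le C\sqrt d$. By Lemma \ref{lem:slice}(a),
\[
\|Z(s)-X\|\le C\eps^{1/4},\qquad\|Z_t(s)\|^2\le4\pi+C\eps^{1/4}<16 .
\]
Hence $I=\R$. The bound on $\|Z-X\|$ extends to $[s_1-1,0]$ by \eqref{eq:length}.
\end{proof}

\begin{prop}\label{prop:converge}
Let $Z_j$ be connectors with $d_j\to0$. After translating, passing to a subsequence and possibly applying $\cR$, we have $Z_j\to v$ uniformly on $\R\times[0,\pi]$.
\end{prop}

\begin{proof}
Translate so that $\Phi_j(0)=\pi$. Then \eqref{eq:decay} holds for all $s\le0$. So Proposition \ref{prop:bound} gives, for some $c>0$ and all large $S$,
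\[
\limsup_j\ \sup_{s\le-S}\|Z_j(s)-X\|\le Ce^{-cS}.
\]
For $s\ge0$ put $\Psi=\Phi_j(+\infty)-\Phi_j=|E(Z_j)-E(\gamma_0)|$. Lemma \ref{lem:slice}(b) gives $\Psi\le C(d_j^2-\Psi_s)$, so $\Psi\le C(d_j^2+e^{-cs})$. Hence
\[
\|Z_j(s)-a\|^2\le C\|Z_{j,t}\|^2=2C(\re E+\|p_{j,t}\|^2)\le C'(d_j^2+e^{-cs}).
\]

By Lemma \ref{lem:slice}(a), the $Z_j$ are uniformly bounded in $\cE$ on unit intervals. A subsequence converges weakly there, locally uniformly, and in $L^2_{\rm loc}(\R;H^1)$, to a limit $q$. Proposition \ref{prop:bound} holds for every small $\eps$, so $q$ is real.

By \eqref{eq:lambda}, $\lambda_j\to|q_t|^2$ in $L^1_{\rm loc}$. Thus $q$ solves \eqref{eq:heat}, and it has bounded derivatives by parabolic regularity. It converges exponentially to $X$ and to $a$ at the two ends. By Proposition \ref{prop:d0}, it is a translate of $v$ or of $\cR v$.

The two tail estimates give $\sup_s\|Z_j-q\|\to0$. Interpolation with the $H^1$ bound gives uniform convergence.
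\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}(1)]
Suppose that, for a sequence $d_j\to0$, there are connectors $Z_j$ outside the two classes of Theorem \ref{thm:two}. By Proposition \ref{prop:converge}, we may assume that they lie in our chart, with $\sup|\zeta_j|\to0$.

On the translate $v(\cdot+\sigma)$, the functional $\Lambda$ takes the value $\sigma\int\|T\|^2+O(\sigma^2)$. By the intermediate value theorem, translations by some $\sigma_j\to0$ achieve $\Lambda\zeta_j=0$. Then $x_j=(\zeta_j,\arctan\delta_j)$ solves $\cF_{d_j}(x_j)=0$.

Each $x_j$ has finite norm. Indeed, the operators $D\cV_d(\pm\infty,0)$ are $O(d)$ perturbations of $u\mapsto J_\pm\bar u$, and by \eqref{eq:V3} they are invertible for small $d>0$. Since $u\to0$ uniformly at the ends, \eqref{eq:chart} gives
\[
\|u\|_{H^2}+\|u_s\|\le C_d(\nu+\varpi)
\]
for large $|s|$. The right side is square integrable.

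Lemmas \ref{lem:nonlinear} and \ref{lem:linear}(c) now give
\[
\|x_j\|_{\cX}\le Cd_j+o(1)\|x_j\|_{\cX}.
\]
So $\|x_j\|_{\cX}\le r_0$ for large $j$. By Theorem \ref{thm:two}, $x_j=x_{d_j}$, which is a contradiction.
\end{proof}

\subsection{Orientations and the signed count}
Fix a small $d>0$. As in \cite{LLT}, we compare determinant lines within a convex family of operators with fixed ends.

Rotate the frame along $v$ so that its limits are the standard frames $(X_t/2,N)$ and $((0,1,0),N)$, and use the resulting chart along $v_{d,+}$. Along $v_{d,-}$ use the reflected frame with its second vector reversed, which has the same limits. The linearized flow operators $\cE(\R)\to L^2$ are then
\[
D_+\qquad\text{and}\qquad D_-=\mathsf rD_+\mathsf r,\qquad\mathsf r=\diag(1,-1).
\]
Since $D\cF_d(x_d)$ is invertible, the kernel of $D_\pm$ is spanned by $Z_s$ and its cokernel by $iZ_s$. This is the nondegeneracy asserted in Theorem \ref{thm:count}(4). These two vectors give $\det D_\pm$ a canonical orientation.

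The operators $D_\pm$ have the same limits at each end, and these limits are diagonal. Their first blocks are $O(d)$ perturbations of $f\mapsto f_s-\bar f_{tt}$. Their second blocks are
\begin{equation}\label{eq:block}
f\longmapsto f_s-e^{-i\alpha}\,\overline{(f_{tt}+\kappa f)},\qquad\kappa=\omega_1^2\ \text{ or }\ \omega_0^2 .
\end{equation}
All these blocks are invertible, by \eqref{eq:identity}.

Let $\mathcal D$ be the set of operators $\partial_s+B_2\partial_t^2+B_1\partial_t+B_0$ with continuous real--linear coefficients, which have these limits and satisfy $|B_2\xi+\bar\xi|\le\frac12|\xi|$. This set is convex and contains $D_\pm$. By \eqref{eq:identity} and a partition of unity, each member is semi--Fredholm, and hence Fredholm of index zero. So the determinant line bundle over $\mathcal D$ is trivial.

Choose the orientation of this bundle that agrees with the canonical one at $D_+$. The sign of $v_{d,-}$ is $+1$ if it also agrees with the canonical one at $D_-$, and $-1$ otherwise.

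\begin{proof}[Proof of Theorem \ref{thm:count}(4)]
Conjugation by $\mathsf r$ acts on $\mathcal D$, and it carries the canonical orientation at $D_+$ to the one at $D_-$. So it suffices to show that it preserves the orientation of the bundle. This can be tested at any fixed point.

Take the diagonal operator that interpolates between the two limits by a cutoff in $s$. On its determinant line, $\mathsf r$ acts by $(-1)^k$, where $k$ is the index of the second block. That block has the form \eqref{eq:block} with $\kappa$ depending on $s$. It is therefore $\partial_s+A(s)$ with $A(s)$ self--adjoint and antilinear, and so $k=0$. Both signs are $+1$, and the signed count is $2$.
\end{proof}

\end{document}
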